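\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\newcommand{\rmod}[1]{\mathrm{Mod}\text{--}#1}
\newcommand{\lmod}[1]{#1\text{--}\mathrm{Mod}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\PGF}{\mathcal{PGF}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
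\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[One-sided balance]{One-sided balance, definable classes, and virtually Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Hu and Trlifaj showed that the pair $\GP\times\GI$ of Gorenstein projective and Gorenstein injective modules is balanced exactly over the right virtually Gorenstein rings. We prove that an algebra which is module-finite over a commutative noetherian ring is virtually Gorenstein, on both sides, as soon as $\GP$ is the left half, or $\GI$ the right half, of any balanced pair at all. We then determine the commutative noetherian rings for which this happens: each localization at a maximal ideal must be Gorenstein or have only free Gorenstein projective modules.

Over an arbitrary ring, we classify the hereditary cotorsion triples by thick definable classes, and deduce that the two one-sided conditions together characterize right virtual Gorensteinness. Neither of them suffices alone in this generality. We also construct a ring that is left, but not right, virtually Gorenstein.
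\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the balance of the functor $\Hom_R(-,-)$ in Gorenstein homological algebra. Let $\GP$ and $\GI$ be the classes of Gorenstein projective and Gorenstein injective right modules over a ring $R$, and call $R$ \emph{right virtually Gorenstein} when $\GP^\perp={}^\perp\GI$. Estrada, Hu and Trlifaj \cite[Corollary 3.11]{EHT} proved that this is equivalent to $\GP\times\GI$ being a balanced pair. The case of commutative noetherian rings of finite Krull dimension had been settled in \cite{ZAD}.

That theorem prescribes both halves of the pair. It does not say whether, over other rings, the cohomology defined by $\GP$-resolutions might be computed by coresolutions from some class other than $\GI$. Let us call $\mathcal G$ a \emph{right partner} of $\mathcal F$, and $\mathcal F$ a \emph{left partner} of $\mathcal G$, if $\mathcal F\times\mathcal G$ is balanced. We ask when $\GP$ or $\GI$ has a partner, with no conditions imposed on the partner.

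For an arbitrary ring, we show that every thick definable class containing the projective and the injective modules is the middle term of a complete hereditary cotorsion triple (Theorem~\ref{classify}). This is the converse of \cite[Proposition 3.6]{EHT}, and it puts the hereditary cotorsion triples of right and of left modules in bijection. We deduce that $\GP$ has a right partner if and only if $\GP^\perp$ is closed under direct limits, that $\GI$ has a left partner if and only if ${}^\perp\GI$ is closed under products, and that $R$ is right virtually Gorenstein if and only if both partners exist (Corollary~\ref{anyring}).

Our main result concerns \emph{Noether algebras}, that is, module-finite algebras over commutative noetherian rings. \emph{For these, the existence of either one of the two partners implies that $R$ is both right and left virtually Gorenstein} (Theorem~\ref{main}). We need neither a dualizing complex nor a bound on the Krull dimension. For artin algebras, left-right symmetry and characterizations by closure properties are due to Beligiannis \cite[\S8]{Be05}; see also Beligiannis and Krause \cite{BK}. As a special case of our theorem, a Noether algebra whose Gorenstein projective modules are all projective is virtually Gorenstein. This was known for commutative noetherian rings with a dualizing complex \cite[Lemma 5.6]{DKLO} and for artin algebras, cf.\ \cite[Theorem 1.3]{DLL}.

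In the commutative case we obtain a structure theorem. \emph{A commutative noetherian ring $R$ is virtually Gorenstein if and only if, for each maximal ideal $\m$, the ring $R_\m$ is Gorenstein or all its Gorenstein projective modules are free} (Theorem~\ref{comm}). Thus over a local ring that is not Gorenstein, the only balanced pair starting with $\GP$ is, up to direct summands, the classical pair of projectives and injectives. For artinian rings, the dichotomy follows from \cite{BK} and a theorem of Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST}, which our proof also uses. Related results appear in \cite{Be11} and \cite[\S5]{DKLO}.

The main result does not extend to all rings. Theorem~\ref{counter} shows that either partner can exist without the other. It also provides what is, to our knowledge, the first ring that is virtually Gorenstein on exactly one side.

Section~\ref{prelim} lists the results that we quote. Section~\ref{general} deals with arbitrary rings, Section~\ref{noether} with Noether algebras, and Section~\ref{commutative} with commutative noetherian rings. The examples are in Section~\ref{examples}.

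\section{Preliminaries}\label{prelim}

Modules are right modules unless stated otherwise. We write $\mathcal P_0$ and $\mathcal I_0$ for the classes of projective and injective modules, $\perp$ for orthogonality with respect to $\Ext^1_R$, and $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. A class of modules is \emph{thick} if it is closed under direct summands and has the two-out-of-three property for short exact sequences. Our reference for cotorsion pairs and approximations is \cite{GT}.

\subsection{Balanced pairs and cotorsion triples}

A pair $\mathcal F\times\mathcal G$ is \emph{balanced} if $\mathcal F$ is precovering, $\mathcal G$ is preenveloping, and every module has a $\Hom_R(-,\mathcal G)$-acyclic $\mathcal F$-resolution and a $\Hom_R(\mathcal F,-)$-acyclic $\mathcal G$-coresolution. A \emph{cotorsion triple} $(\mathcal A,\W,\mathcal B)$ consists of two cotorsion pairs $(\mathcal A,\W)$ and $(\W,\mathcal B)$. It is complete, or hereditary, if both pairs are.

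\begin{lemma}\label{bal}
\begin{enumerate}
\item[(1)] If $\mathcal F\times\mathcal G$ is balanced, then the $\Hom_R(\mathcal F,-)$-exact and the $\Hom_R(-,\mathcal G)$-exact short exact sequences coincide \cite[Lemma 3.1]{EPZ}.
\item[(2)] If $(\mathcal A,\W,\mathcal B)$ is a complete hereditary cotorsion triple, then $\mathcal A\times\mathcal B$ is balanced \cite[Proposition 2.6]{Ch}.
\end{enumerate}
\end{lemma}

\subsection{Definable classes}

A class $\mathcal D$ is \emph{definable} if it is closed under products, direct limits and pure submodules. Equivalently, it is the common kernel of a set of additive functors to abelian groups that commute with products and direct limits \cite[\S2]{CB}. Such a class is preenveloping, and it is closed under pure quotients and under $(-)^{++}$. The class $\mathcal D^d=\{N\in\lmod R\mid N^+\in\mathcal D\}$ is definable too, and $\mathcal D^{dd}=\mathcal D$; see \cite[\S3.4]{Pr}.

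\begin{lemma}\label{def}
\begin{enumerate}
\item[(1)] If the left class of a cotorsion pair is thick, then it is closed under direct limits \cite[Lemma 6.2]{GT}, \cite[Lemma 5.1]{SaS}.
\item[(2)] If the right class of a hereditary cotorsion pair is closed under direct limits, then it is definable and the pair is complete \cite[Theorem 3.5]{SaSt}.
\item[(3)] A definable class that contains $R$ and is closed under extensions is the left class of a complete cotorsion pair \cite[Theorem 3.4]{HJ}.
\end{enumerate}
\end{lemma}

\subsection{Complexes}

For complexes, $\Hom$ and $\otimes$ denote the total complexes. If $P$, $F$ and $Y$ are complexes of projective, flat and injective modules, respectively, then $\Hom_R(P,-)$, $F\otimes_R-$ and $\Hom_R(-,Y)$ take bounded acyclic complexes to acyclic ones. They therefore induce exact functors on bounded derived categories. A complex is \emph{pure acyclic} if its tensor product with every (finitely presented) module is acyclic.

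\begin{lemma}\label{pure}
\begin{enumerate}
\item[(1)] For each complex $F$ of flat modules, there is a morphism $P\to F$ with pure acyclic cone, where $P$ is a complex of projective modules \cite[Proposition 8.1 and Theorem 8.6]{N08}. We call $P$ a \emph{projective replacement} of $F$.
\item[(2)] If $P$ is a complex of projective modules and $Z$ is pure acyclic, then $\Hom_R(P,Z)$ is acyclic \cite[Theorem 3.6]{Em}.
\item[(3)] If $Z$ is a pure acyclic complex of flat modules and $C$ is a complex of cotorsion modules, then $\Hom_R(Z,C)$ is acyclic \cite[Theorem 5.3]{BCE}.
\end{enumerate}
\end{lemma}

\subsection{Gorenstein modules}

An acyclic complex of projective (injective) modules is \emph{totally acyclic} if it stays acyclic under $\Hom_R(-,\mathcal P_0)$ (under $\Hom_R(\mathcal I_0,-)$). The cycles of these complexes form the classes $\GP$ and $\GI$. A \emph{PGF-complex} is an acyclic complex $P$ of projective modules such that $P\otimes_RE$ is acyclic for all injective left modules $E$. The cycles of PGF-complexes form the class $\PGF$. Put
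$$\U_R=\PGF^\perp,\qquad \V_R={}^\perp\GI .$$
Thus $N\in\U_R$ if and only if $\Hom_R(P,N)$ is acyclic for all PGF-complexes $P$.

\begin{lemma}\label{gor}
Every PGF-complex is totally acyclic. There are hereditary cotorsion pairs $(\GP,\GP^\perp)$, $(\PGF,\U_R)$ and $(\V_R,\GI)$, and the last two are generated by sets, hence complete. The classes $\GP^\perp\subseteq\U_R$ and $\V_R$ are thick and contain $\mathcal P_0\cup\mathcal I_0$.
\end{lemma}
\begin{proof}
See \cite[Corollary 3.4]{CS} and \cite[Theorems 4.4, 4.9 and 5.6]{SaS}.
\end{proof}

We call a bounded complex $X$ \emph{negligible} if $\Hom_R(X,Y)$ is acyclic for all totally acyclic complexes $Y$ of injective modules. The negligible complexes form a thick subcategory of $\mathbf D^b(\rmod R)$. The negligible modules are those of $\V_R$. By Lemma~\ref{def}(1) they are closed under direct limits, so they include all flat modules.

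We will also use the following standard fact. If $P$ and $Q$ are totally acyclic complexes of projective modules and $G=\Coker(Q_1\to Q_0)$, then
\begin{equation}\label{stable}
\Hom_R(P,Q)\longrightarrow\Hom_R(P,G)\quad\text{is a quasi-isomorphism.}
\end{equation}
Indeed, both sides compute the homomorphisms from the cycles of $P$ to $G$ modulo those factoring through projective modules.

\section{Balanced pairs and definable classes}\label{general}

In this section $R$ is any ring. In the first theorem, the implication $(1)\Rightarrow(2)$ and the final assertions are essentially \cite[Proposition 3.6 and Corollary 3.7]{EHT}. The new part is $(3)\Rightarrow(1)$. Its proof adapts Neeman's way of producing adjoints from approximations by thick subcategories \cite[\S1]{N10}.

\begin{theorem}\label{classify}
The following are equivalent for a thick class $\W\supseteq\mathcal P_0\cup\mathcal I_0$:
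\begin{enumerate}
\item[(1)] $({}^\perp\W,\W,\W^\perp)$ is a cotorsion triple.
\item[(2)] $\W$ is definable.
\item[(3)] $\W$ is preenveloping and closed under direct limits.
\end{enumerate}
When they hold, the triple is complete and hereditary, and $\U_R\cup\V_R\subseteq\W$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ follows from Lemma~\ref{def}(1) and (2), and $(2)\Rightarrow(3)$ holds for all definable classes.

$(3)\Rightarrow(1)$. Put $\mathcal A={}^\perp\W$ and $\W'=\mathcal A^\perp\supseteq\W$. As $\W$ is coresolving, $\mathcal A$ is closed under syzygies. Let $A\in\mathcal A$. A $\W$-preenvelope $A\to W$ is monic, since $\mathcal I_0\subseteq\W$. It lifts along any epimorphism onto $W$ from a projective module, because the kernel of such an epimorphism lies in $\W$. The lift is a monic $\W$-preenvelope with projective target, so its cokernel is in $\mathcal A$.

Iterating, we see that $\mathcal A$ consists of the cycles of those acyclic complexes $P$ of projective modules for which $\Hom_R(P,\W)$ is acyclic. Hence $\W'$ consists of the modules $N$ such that $\Hom_R(P,N)$ is acyclic for all these $P$. In particular $\W'$ is thick, and $\mathcal A\cap\W'=\mathcal P_0$.

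Every module $N$ admits an epimorphism $p\colon N'\to N$ such that
\begin{equation}\label{univ}
\ker p\in\W\quad\text{and}\quad\Ext^i_R(p,W)=0\ \text{ for all } W\in\W,\ i\ge1 .
\end{equation}
To obtain it, push out a projective presentation $0\to\Omega N\to P_0\to N\to0$ along a $\W$-preenvelope of $\Omega N$. Every extension of $N$ by a module from $\W$ is a pushout of the resulting one, and so splits when pulled back along $p$. This is the case $i=1$, and the other cases follow by dimension shifting in $W$.

Now let $M\in\W'$, and choose $p\colon M_1\to M$ and $q\colon M_2\to M_1$ as in \eqref{univ}. Since $\ker(pq)\in\W$, there is $g\colon M_1\to M_2$ with $pqg=p$. The endomorphism $e=qg$ of $M_1$ satisfies $pe=p$ and $\Ext^i_R(e,\W)=0$ for $i\geq1$. Let $M_\infty$ be the direct limit of $M_1\xrightarrow{e}M_1\xrightarrow{e}\cdots$. There are exact sequences
$$0\to W_\infty\to M_\infty\to M\to0,\qquad
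0\to M_1^{(\omega)}\xrightarrow{1-\sigma e}M_1^{(\omega)}\to M_\infty\to0,$$
where $\sigma$ is the shift and $W_\infty\in\W$ is a direct limit of copies of $\ker p$.

For $W\in\W$ and $i\ge1$, the map $1-\sigma e$ induces the identity on $\Ext^i_R(M_1^{(\omega)},W)$. So $\Ext^2_R(M_\infty,\W)=0$, that is, $\Omega M_\infty\in\mathcal A$. The first sequence and the thickness of $\W'$ give $\Omega M_\infty\in\W'$. Thus $\Omega M_\infty$ is projective, whence $M_\infty\in\W$ and $M\in\W$.

We have shown that $(\mathcal A,\W)$ is a hereditary cotorsion pair. By Lemma~\ref{def}(2) and (3), it extends to a complete hereditary cotorsion triple.

It remains to prove the two inclusions. The definable class $\W^d$ contains $(R_R)^+$, hence every injective left module $E$. So $(P\otimes_RE)^+\cong\Hom_R(P,E^+)$ is acyclic for the complexes $P$ above. This gives $\mathcal A\subseteq\PGF$ and $\U_R\subseteq\W$. Finally, a special $\W$-precover of a module in $\W^\perp$ has its kernel in $\W^\perp$ and its source in $\W\cap\W^\perp=\mathcal I_0$. Iterating and splicing with an injective resolution, we get $\W^\perp\subseteq\GI$. Therefore $\V_R\subseteq\W$.
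\end{proof}

\begin{corollary}\label{least}
Taking the middle term is a bijection from the hereditary cotorsion triples in $\rmod R$ to the thick definable classes containing $\mathcal P_0\cup\mathcal I_0$. The assignment $\W\mapsto\W^d$ induces a bijection between the hereditary cotorsion triples in $\rmod R$ and in $\lmod R$. There is a least middle term $\W_R$, and
$$\GP^\perp\subseteq\U_R\subseteq\W_R\supseteq\V_R,\qquad \W_R^d=\W_{R^\op}.$$
\end{corollary}

\begin{proof}
The middle term of a hereditary triple is thick and contains $\mathcal P_0\cup\mathcal I_0$, so Theorem~\ref{classify} applies. A definable class contains $\mathcal P_0\cup\mathcal I_0$ if and only if it contains $R$ and $R^+$. This property and thickness are preserved by intersections and by the inclusion-preserving involution $(-)^d$.
\end{proof}

The next result is a version of \cite[Theorem 3.10]{EHT} in which nothing is assumed about one of the two classes. Its proof refines the comparison of orthogonals in \cite[Proposition 3.5]{EHT}.

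\begin{theorem}\label{partner}
Let $\W\supseteq\mathcal P_0\cup\mathcal I_0$ be a thick class.
\begin{enumerate}
\item[(1)] Let $(\mathcal F,\W)$ be a cotorsion pair. Then $\mathcal F$ has a right partner if and only if $\W$ is definable, if and only if $\W$ is closed under direct limits. The closure of any right partner under direct summands is $\W^\perp$.
\item[(2)] Let $(\W,\mathcal G)$ be a cotorsion pair. Then $\mathcal G$ has a left partner if and only if $\W$ is definable. If the pair is generated by a set, this holds if and only if $\W$ is closed under products. The closure of any left partner under direct summands is ${}^\perp\W$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\mathcal G$ be a right partner, and let $\xi\colon0\to\Omega M\to P_0\to M\to0$ be a projective presentation of a module $M$. Then $M\in{}^\perp\mathcal G$ if and only if $\xi$ is $\Hom_R(-,\mathcal G)$-exact, that is, $\Hom_R(\mathcal F,-)$-exact. As $P_0\in\W$, this means that $\Omega M\in\W$, or equivalently $M\in\W$. Thus $\W={}^\perp\mathcal G$ is the middle term of a cotorsion triple, and it is definable. Conversely, if $\W$ is definable, then $\mathcal F\times\W^\perp$ is balanced by Theorem~\ref{classify} and Lemma~\ref{bal}(2). The second equivalence is Lemma~\ref{def}(2).

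Any right partner $\mathcal G$ lies in $\W^\perp$ by the above. For $B\in\W^\perp$, a $\Hom_R(\mathcal F,-)$-acyclic $\mathcal G$-coresolution starts with a monic $\mathcal G$-preenvelope $B\to G$, since $R\in\mathcal F$. Lemma~\ref{bal}(1), applied to $\mathcal F\times\mathcal G$ and to $\mathcal F\times\W^\perp$, shows that this monomorphism splits.

(2) Everything is dual to (1), except for the claim about products. Assume that the pair is generated by a set and that $\W$ is closed under products. By the Hill Lemma \cite[Theorems 7.10 and 7.13]{GT}, there is a cardinal $\kappa$ such that each map from a module $M$ into $\W$ factors through a member of $\W$ of cardinality at most $|M|+\kappa$. The product of all maps from $M$ to a representative set of such members is a $\W$-preenvelope. Now apply Lemma~\ref{def}(1) and Theorem~\ref{classify}.
\end{proof}

\begin{corollary}\label{anyring}
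Let $R$ be any ring.
\begin{enumerate}
\item[(1)] $\GP$ has a right partner $\iff$ $\GP^\perp$ is closed under direct limits $\iff$ $\GP^\perp=\W_R$. In this case $\GP=\PGF$.
\item[(2)] $\GI$ has a left partner $\iff$ $\V_R$ is closed under products $\iff$ $\V_R=\W_R$.
\item[(3)] $R$ is right virtually Gorenstein $\iff$ $\GP\times\GI$ is balanced $\iff$ $\GP$ has a right partner and $\GI$ has a left partner.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Lemma~\ref{gor}, Theorem~\ref{partner} and Corollary~\ref{least}. They show that the existence of both partners forces $\GP^\perp=\W_R=\V_R$. Conversely, if $\GP^\perp=\V_R$, then $\GP\times\GI$ is balanced by Theorem~\ref{classify} and Lemma~\ref{bal}(2).
\end{proof}

One implication between the two sides holds over every ring. The argument is a variant of \cite[Theorem A.6]{BGH}.

\begin{proposition}\label{switch}
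If $\V_R=\W_R$, then $\U_{R^\op}=\W_{R^\op}$.
\end{proposition}

\begin{proof}
Let $P$ be a PGF-complex of left modules and $N\in\W_{R^\op}$. We must show that $\Hom_R(P,N)$ is acyclic. The complex $P^+$ is a totally acyclic complex of injective modules, and $N^+\in\W_R=\V_R$. So $\Hom_R(P,N^{++})\cong\Hom_R(N^+,P^+)$ is acyclic.

The embedding $N\to N^{++}$ is pure, with cokernel in $\W_{R^\op}$. By iteration we get a pure acyclic complex $0\to N\to C^0\to C^1\to\cdots$ with all $\Hom_R(P,C^n)$ acyclic. Then $\Hom_R(P,C)$ is the limit of the surjective tower of acyclic complexes $\Hom_R(P,C/C^{>n})$, so it is acyclic. It is quasi-isomorphic to $\Hom_R(P,N)$ by Lemma~\ref{pure}(2).
\end{proof}

\section{Virtually Gorenstein Noether algebras}\label{noether}

Let $S$ be a commutative noetherian ring and $R$ a module-finite $S$-algebra. Unadorned tensor products are over $S$. For a prime $\p$ of $S$, let $K(\p)$ be the Koszul complex on a finite generating set of $\p$. Each injective left or right $R$-module is a summand of a direct sum of modules of the form $\Hom_S(R,E_S(S/\p))$.

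The first lemma is the theorem of Hua, Li and Zhang \cite{HLZ}. We include a proof for completeness.

\begin{lemma}\label{hlz}
$\GP=\PGF$. In particular, $\GP^\perp=\U_R$.
\end{lemma}

\begin{proof}
Let $P$ be a totally acyclic complex of projective modules, and let $\p\subseteq\m$ be primes of $S$ with $\m$ maximal. Let $\widehat S$ be the $\m$-adic completion, $E=E_S(S/\m)$, and $D$ a normalized dualizing complex of $\widehat S$, taken as a bounded complex of injective modules. Let $C$ be the stable Koszul (extended \v Cech) complex of $\m$ over $S$. By local duality $C\simeq\Hom_{\widehat S}(D,E)$, and both are bounded complexes of flat $S$-modules. Hence
$$C\otimes R\simeq\Hom_{\widehat S}(\Hom_S(R,D),E)\quad\text{in }\mathbf D^b(\rmod R).$$
The terms of $C\otimes R$ have projective dimension at most one. So $\Hom_R(P,C\otimes R)$ is acyclic, and by adjunction so is $P\otimes_R\Hom_S(R,D)$.

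Choose a prime $\mathfrak q$ of $\widehat S$ over $\p$. Tensoring over $\widehat S$ with the stable Koszul complex of $\mathfrak q$, localized at $\mathfrak q$, preserves acyclicity. It turns $D$ into a complex homotopy equivalent to a shift of $E_{\widehat S}(\widehat S/\mathfrak q)$, and this module has $E_S(S/\p)$ as a summand over $S$. Thus $P\otimes_R\Hom_S(R,E_S(S/\p))$ is acyclic.
\end{proof}

\begin{lemma}\label{loc}
\begin{enumerate}
\item[(1)] $\U_{R_\p}=\U_R\cap\rmod{R_\p}$ for each prime $\p$ of $S$.
\item[(2)] If $M\in\rmod R$ and $K(\p)\otimes M_\p$ is negligible over $R_\p$ for all $\p$, then $M\in\V_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both localization and restriction along $R\to R_\p$ preserve injectivity. So PGF-complexes over $R$ localize to PGF-complexes over $R_\p$. Conversely, let $P'$ be a PGF-complex over $R_\p$, and let $P\to P'$ be a projective replacement over $R$. Then $P$ is a PGF-complex. The cone of $P_\p\to P'$ is a pure acyclic complex of projective $R_\p$-modules, so it is contractible by Lemma~\ref{pure}(2). The claim follows, since $\Hom_R(P,N)=\Hom_{R_\p}(P_\p,N)$ for every $R_\p$-module $N$.

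(2) Let $Y$ be a totally acyclic complex of injective $R$-modules, and put $C=\Hom_R(M,Y)$. The module $R_\p$ and all injective $R_\p$-modules lie in $\V_R$. So $Y'=\Hom_R(R_\p,Y)$ is a totally acyclic complex of injective $R_\p$-modules, and
$$\Hom_S(K(\p)\otimes S_\p,C)\cong\Hom_{R_\p}(K(\p)\otimes M_\p,Y')$$
is acyclic. The terms of $C$ are summands of character modules, hence cotorsion $S$-modules. By Lemma~\ref{pure}(3), the left-hand side computes $\mathbf R\!\Hom_S(K(\p)\otimes S_\p,C)$. The complexes $K(\p)\otimes S_\p$ generate $\mathbf D(S)$ as a localizing subcategory \cite[Theorem 2.8]{N92a}. Therefore $C$ is acyclic.
\end{proof}

For the next two propositions, \emph{assume that $S$ is local} with maximal ideal $\m$. Put
$$E=E_S(S/\m),\quad(-)^\vee=\Hom_S(-,E),\quad J=R^\vee,\quad\bar R=R/\operatorname{rad}R,\quad K=K(\m).$$
The complex $K^*=\Hom_S(K,S)$ is a shift of $K$, and the bimodule $J$ is an injective cogenerator on each side. We will use the Nakayama functor $-\otimes_RJ$, as Beligiannis does for artin algebras \cite{Be05}. Following Iyengar and Krause \cite{IK}, we treat total acyclicity as orthogonality to two compact objects.

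The $\m$-torsion $R$-modules form a locally noetherian Grothendieck category whose class of injective objects is $\Add J$. Let $\mathcal K$ be the homotopy category of complexes over $\Add J$. A bounded complex $X$ with $\m$-torsion homology has an injective resolution $\mathbf iX\in\mathcal K$, and $\Hom_R(\mathbf iX,Y)\to\Hom_R(X,Y)$ is a quasi-isomorphism for every complex $Y$ of injective modules. The category $\mathcal K$ is compactly generated, and $\mathbf iX$ is compact if the homology of $X$ has finite length; see \cite[Lemma 2.1 and Proposition 2.3]{Kr}.

Let $\mathcal L\subseteq\mathcal K$ be the localizing subcategory generated by the compact objects $\mathbf i(K\otimes R)$ and $K\otimes J$. Since $K\otimes R$ and $K\otimes J$ are negligible,
\begin{equation}\label{negl}
\mathbf iX\in\mathcal L\ \Longrightarrow\ X\text{ is negligible.}
\end{equation}
The right orthogonal of $\mathcal L$ is
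$$\mathcal T=\{Y\in\mathcal K\mid K\otimes Y\text{ and }K\otimes\Hom_R(J,Y)\text{ are acyclic}\}.$$
By \cite[\S\S1--2]{N92b}, $\mathcal T$ is closed under direct sums and its inclusion has a left adjoint $L\colon\mathcal K\to\mathcal T$ with kernel $\mathcal L$. Moreover, each compact object of $\mathcal K$ lying in $\mathcal L$ belongs to the thick subcategory generated by $\mathbf i(K\otimes R)$ and $K\otimes J$. We put
$$I=L(\mathbf i\bar R).$$
By \cite[Proposition B.2]{Kr}, we may take $I$ minimal, meaning that the cycles are essential in each term. Then $\Hom_R(N,I)$ has zero differential for every semisimple module $N$.

\begin{proposition}\label{finite}
If $\U_R$ is closed under direct sums, then each term of $I$ lies in $\add J$, that is, it is a summand of a finite direct sum of copies of $J$.
\end{proposition}

\begin{proof}
For $Y\in\mathcal K$ and a finitely generated left module $N$, there is a natural isomorphism
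\begin{equation}\label{eval}
\Hom_R(J,Y)\otimes_RN\cong\Hom_R(N^\vee,Y),
\end{equation}
because both sides are right exact in $N$ and agree on $R$. Hence $\Hom_R(J,Y)$ is a complex of flat modules. Taking $N=(R/\m^nR)^\vee$ and passing to the direct limit, we see that evaluation $\Hom_R(J,Y)\otimes_RJ\to Y$ is an isomorphism.

Let $P\to F$ be a projective replacement of $F=\Hom_R(J,I)$. Its cone is acyclic with flat cycles. After tensoring with $J$, the cone is therefore acyclic with injective cycles. So $P\otimes_RJ\to F\otimes_RJ\cong I$ is a homotopy equivalence.

\emph{Step 1: $K\otimes P$ is a PGF-complex.} As $I\in\mathcal T$, both $K\otimes P\simeq K\otimes F$ and $K\otimes P\otimes_RJ\simeq K\otimes I$ are acyclic. If $\p\ne\m$, then one of the chosen generators of $\m$ acts invertibly on $E_S(S/\p)$, so $K\otimes\Hom_S(R,E_S(S/\p))$ is contractible. This accounts for all injective left modules.

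\emph{Step 2: the cohomology of $\Hom_R(K\otimes P,-)$ commutes with direct sums of PGF-complexes.} Let $Q$ be a PGF-complex, and let $C$ be the cone of the unit $u\colon Q\to\Hom_R(J,Q\otimes_RJ)$. It is a complex of flat modules. For a left module $N$ of finite length, \eqref{eval} identifies $u\otimes_RN$ with the isomorphism $Q\otimes_RN\to Q\otimes_RN^{\vee\vee}$. So $C\otimes_RX$ is acyclic for every bounded complex $X$ with homology of finite length. This applies to $X=K\otimes N$ for any finitely generated $N$, and shows that $K\otimes C$ is pure acyclic.

In particular $K\otimes\Hom_R(J,Q\otimes_RJ)$ is acyclic. As $Q\otimes_RJ$ is acyclic too, it lies in $\mathcal T$. We obtain quasi-isomorphisms, natural in $Q$:
\begin{align*}
\Hom_R(K\otimes P,Q)&\simeq\Hom_R(K\otimes P,\Hom_R(J,Q\otimes_RJ))\\
&\simeq\Hom_R(I,K^*\otimes Q\otimes_RJ)\\
&\simeq\Hom_R(\bar R,K^*\otimes Q\otimes_RJ).
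\end{align*}
The first comes from Lemma~\ref{pure}(2), applied to $K^*\otimes C$. The second comes from adjunction and $P\otimes_RJ\simeq I$, and the third from $I=L(\mathbf i\bar R)$. The last complex commutes with direct sums in $Q$.

\emph{Step 3: the cohomology of $\Hom_R(K\otimes P,-)$ commutes with direct sums of modules.} Given modules $N_j$, choose exact sequences $0\to U_j\to G_j\to N_j\to0$ with $U_j\in\U_R$ and $G_j\in\PGF$, and PGF-complexes $Q^j$ with $G_j=\Coker(Q^j_1\to Q^j_0)$. By Step~1 and \eqref{stable}, the functor $\Hom_R(K\otimes P,-)$ takes each $Q^j\to N_j$ to a quasi-isomorphism. By hypothesis $\bigoplus U_j\in\U_R$, so the same is true of $\bigoplus Q^j\to\bigoplus N_j$. Now use Step~2.

\emph{Step 4: conclusion.} For an $\bar R$-module $N$, the complex $K^*\otimes N$ has zero differential. So $\Hom_R(P,N)$ is naturally a direct summand of $\Hom_R(K\otimes P,N)$. Since $\bar R$ is semisimple,
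$$H^n\Hom_R(P,N)\cong\Hom_{\bar R}(H_n(P\otimes_R\bar R),N).$$
By Step~3 this functor of $N$ commutes with direct sums. Hence the semisimple module $H_n(P\otimes_R\bar R)$ has finite length. On the other hand,
$$P\otimes_R\bar R\simeq F\otimes_R\bar R\cong\Hom_R(\bar R^\vee,I),$$
and the last complex has zero differential. Every simple module is a summand of $\bar R^\vee$, so each term of $I$ has a socle of finite length. Being the injective envelope of its socle, the term lies in $\add J$.
\end{proof}

\begin{proposition}\label{kill}
If $\U_R$ is closed under direct sums, then $\mathbf i(K\otimes M)\in\mathcal L$ for every $M\in\W_R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{finite} and Matlis duality, $T=I^\vee$ is a complex of finitely generated projective left modules over $\widehat R=R\otimes\widehat S$, and $I^{(\kappa)}\cong\Hom_{\widehat S}(T,E^{(\kappa)})$ for each cardinal $\kappa$. Thus, for any module $M$,
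\begin{equation}\label{matlis}
\Hom_R(K\otimes M,I^{(\kappa)})\cong\Hom_{\widehat S}(K\otimes M\otimes_RT,E^{(\kappa)}).
\end{equation}
Let $\mathcal Z$ be the thick class of all $M$ for which $K\otimes M\otimes_RT$ is acyclic. It contains $R$ and $J$, by \eqref{matlis} and because $I\in\mathcal T$.

The functors $H_n(K\otimes-\otimes_RT)$ commute with direct limits. We claim that they commute with products. As $K$ is bounded, it suffices to check this with $T$ replaced by one of its terms, hence by $\widehat R$. But the natural map $K\otimes M\to K\otimes M\otimes\widehat S$ is a quasi-isomorphism, since $\m$ annihilates the homology of $K\otimes M$, and $K\otimes-$ commutes with products. This proves the claim. So $\mathcal Z$ is definable and contains $\mathcal P_0\cup\mathcal I_0$, whence $\W_R\subseteq\mathcal Z$.

Let $M\in\W_R$ and $X=\mathbf i(K\otimes M)$. By \eqref{matlis}, there are no nonzero morphisms in $\mathcal K$ from $X$ to the shifts of $I^{(\kappa)}\cong L(\mathbf i\bar R^{(\kappa)})$. The homology modules of $X$ are modules over the artinian ring $R/\m R$, so they have finite filtrations with semisimple factors. Hence $X$ lies in the thick subcategory generated by the objects $\mathbf i\bar R^{(\kappa)}$. It follows that $\Hom_{\mathcal K}(LX,LX)\cong\Hom_{\mathcal K}(X,LX)=0$, and so $X\in\mathcal L$.
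\end{proof}

We now drop the assumption that $S$ is local and prove the main result.

\begin{theorem}\label{main}
Let $R$ be a module-finite algebra over a commutative noetherian ring $S$. The following are equivalent:
\begin{enumerate}
\item[(1)] $R$ is right virtually Gorenstein.
\item[(2)] $\GP\times\GI$ is balanced in $\rmod R$.
\item[(3)] $\GP\times\mathcal G$ is balanced in $\rmod R$ for some class $\mathcal G$.
\item[(4)] $\mathcal F\times\GI$ is balanced in $\rmod R$ for some class $\mathcal F$.
\item[(5)] $\GP^\perp$ is closed under direct limits.
\item[(6)] ${}^\perp\GI$ is closed under products.
\item[(7)] $R$ is left virtually Gorenstein.
\end{enumerate}
If they hold for $R$, then they hold for $R_\p$ for every prime $\p$ of $S$.
\end{theorem}

\begin{proof}
By Corollary~\ref{anyring} and Lemma~\ref{hlz}, each of (3) and (5) says that $\U_R=\W_R$, and each of (4) and (6) says that $\V_R=\W_R$. Each of (1) and (2) says that both equalities hold.

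Assume $\U_R=\W_R$, and let $M\in\W_R$. By Lemma~\ref{loc}(1), each class $\U_{R_\p}$ is closed under direct limits, hence under direct sums. Since $M_\p$ is a direct limit of finite direct sums of copies of $M$, the same lemma gives $M_\p\in\U_{R_\p}\subseteq\W_{R_\p}$. By Proposition~\ref{kill} and \eqref{negl}, the complex $K(\p)\otimes M_\p$ is negligible over $R_\p$. So $M\in\V_R$ by Lemma~\ref{loc}(2). This proves $\V_R=\W_R$.

Applying this to $R$ and to $R^\op$, and using Proposition~\ref{switch} twice, we get
\begin{align*}
\U_R=\W_R&\Rightarrow\V_R=\W_R\Rightarrow\U_{R^\op}=\W_{R^\op}\\
&\Rightarrow\V_{R^\op}=\W_{R^\op}\Rightarrow\U_R=\W_R .
\end{align*}
So (1)--(7) are equivalent. We saw above that (5) passes to $R_\p$.
\end{proof}

\begin{corollary}\label{trivial}
For a Noether algebra, the four conditions $\GP=\mathcal P_0$ and $\GI=\mathcal I_0$, taken in $\rmod R$ and in $\lmod R$, are equivalent.
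\end{corollary}

\begin{proof}
Each of them makes $R$ virtually Gorenstein on both sides, since $\mathcal P_0\times\mathcal I_0$ is balanced. For such $R$, each of them says that $\W_R=\rmod R$, by Corollaries~\ref{least} and~\ref{anyring}.
\end{proof}

\section{Commutative noetherian rings}\label{commutative}

Here we take $R=S$ and write $k(\p)$ for the residue field of $R_\p$. A module is \emph{totally reflexive} if it is a cycle of a totally acyclic complex of finitely generated projective modules. We need two further results.

\begin{lemma}\label{quoted}
Let $R$ be a commutative noetherian ring.
\begin{enumerate}
\item[(1)] Let $R$ be local with residue field $k$. Assume there is an exact sequence $0\to N\to G\to k\to0$ with $G$ totally reflexive and $\Ext^{>0}_R(G',N)=0$ for all totally reflexive $G'$. Then $R$ is Gorenstein or all totally reflexive modules are free \cite[Theorem C]{CPST}.
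\item[(2)] A finitely generated module whose localizations at all maximal ideals have finite G-dimension has finite G-dimension, that is, one of its syzygies is totally reflexive \cite[Corollary 6.3.4]{AIL}.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{comm}
The following are equivalent for a commutative noetherian ring $R$:
\begin{enumerate}
\item[(1)] $R$ is virtually Gorenstein, that is, it satisfies the conditions of Theorem~\ref{main}.
\item[(2)] For each maximal ideal $\m$, the ring $R_\m$ is Gorenstein or every Gorenstein projective $R_\m$-module is free.
\item[(3)] If a prime $\p$ lies in a maximal ideal $\m$ with $R_\m$ not Gorenstein, then $k(\p)$ belongs to the thick subcategory of $\mathbf D^b(\rmod{R_\p})$ generated by $R_\p$ and $E_R(R/\p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Theorem~\ref{main} we may assume that $R$ is local, with residue field $k$. Then $\GP^\perp=\U_R=\V_R=\W_R$, and Proposition~\ref{finite} applies to the minimal complex $I=L(\mathbf ik)$.

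Suppose first that $I=0$. Then $k\in\W_R$ by \eqref{negl}, so $\W_R$ contains all modules of finite length. Each finitely generated module $N$ is a pure submodule of $\prod_nN/\m^nN$, by the Krull Intersection Theorem applied to $N\otimes_RN'$ for finitely generated $N'$. As $\W_R$ is definable, it contains all modules. Thus $\GP=\mathcal P_0$.

Now suppose that $I\ne0$. By minimality, $I$ is not contractible. The functor $\mathsf D=\Hom_{\widehat R}(-,E)$ is a duality between complexes of finitely generated free $\widehat R$-modules and complexes over $\add E$. For a complex $T'$ of the first kind, $\Hom_R(E,\mathsf DT')\cong\Hom_{\widehat R}(T',\widehat R)$. By Nakayama's Lemma, $K\otimes-$ detects acyclicity of complexes of finitely generated $\widehat R$-modules. Hence $\mathsf DT'\in\mathcal T$ if and only if $T'$ is totally acyclic.

In particular, $T=\mathsf DI$ is totally acyclic and not contractible. So $G=\Coker(T_1\to T_0)$ is a totally reflexive $\widehat R$-module that is not free. The unit $k\to I$ is nonzero, so its dual $T\to k$ induces an epimorphism $G\to k$. Let $N$ be its kernel. For totally acyclic $T'$ as above, the map
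$$\Hom_{\widehat R}(T',T)\cong\Hom_R(I,\mathsf DT')\longrightarrow\Hom_R(k,\mathsf DT')\cong\Hom_{\widehat R}(T',k)$$
is a quasi-isomorphism, because $\mathsf DT'\in\mathcal T$. By \eqref{stable}, $\Hom_{\widehat R}(T',N)$ is acyclic. Lemma~\ref{quoted}(1) now shows that $\widehat R$, and hence $R$, is Gorenstein.

$(2)\Rightarrow(3)$. For $\p\subseteq\m$ as in (3) we have $\U_{R_\m}=\rmod{R_\m}$. So $\U_{R_\p}=\W_{R_\p}=\rmod{R_\p}$ by Lemma~\ref{loc}(1). Work over $R_\p$. The compact object $\mathbf ik(\p)$ is a summand of $\mathbf i(K\otimes k(\p))$, so it lies in $\mathcal L$ by Proposition~\ref{kill}. It therefore belongs to the thick subcategory generated by $\mathbf i(K\otimes R_\p)$ and $K\otimes E_R(R/\p)$. Passing to the derived category gives (3).

$(3)\Rightarrow(1)$. Let $M\in\W_R$ and let $\p$ be a prime. By Lemma~\ref{loc}(2) and Theorem~\ref{main}, it suffices to show that $X=K(\p)\otimes M_\p$ is negligible over $R_\p$. If $\p$ is as in (3), then $k(\p)$ is negligible. So are all $k(\p)$-vector spaces, hence the homology modules of $X$, and hence $X$.

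Otherwise $R_\m$ is Gorenstein for all maximal ideals $\m\supseteq\p$. By Lemma~\ref{quoted}(2), a projective resolution of $R/\p$ agrees in high degrees with a totally acyclic complex $T$ of finitely generated projective $R$-modules. The modules $N$ with $N\otimes_RT$ acyclic form a thick definable class. This class contains $R$, and it contains $R^+$ because $R^+\otimes_RT\cong\Hom_R(T,R)^+$. So it contains $M$, and $\Tor_i^{R_\p}(M_\p,k(\p))=0$ for $i\gg0$.

For any $R_\p$-module $N$, the homology of $K(\p)\otimes N$ consists of $k(\p)$-vector spaces, in a range of degrees independent of $N$. So the homology of $X\otimes^{\mathbf L}_{R_\p}N\simeq M_\p\otimes^{\mathbf L}_{R_\p}(K(\p)\otimes N)$ is bounded independently of $N$. Thus $X$ is quasi-isomorphic to a bounded complex of flat modules, and it is negligible.
\end{proof}

\begin{example}
Let $A$ be a commutative noetherian ring and $R=A[t]/(t^2)$. For each maximal ideal $\m$ of $A$, the module $A_\m$ is Gorenstein projective but not free over $A_\m[t]/(t^2)$. By Theorems~\ref{main} and~\ref{comm}, unless $A$ is Gorenstein, no balanced pair in $\rmod R$ has $\GP$ as its left half or $\GI$ as its right half.
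\end{example}

\section{Rings that are virtually Gorenstein on one side only}\label{examples}

The examples exploit the fact that the residue fields of a commutative von Neumann regular ring need not generate its derived category, cf.\ \cite{St}. Von Neumann regular rings were used in \cite{DH} to separate Gorenstein from Ding injective modules, and triangular matrix rings in \cite{Zh} to separate $\GP$ from $\PGF$.

Let $k=\mathbb F_2$, and let $A$ be the ring of continuous functions from the Cantor set $\mathsf C$ to $k$. It is a countable Boolean ring, so it is hereditary and all its modules are flat. Its socle is zero. Its simple modules are the residue fields $k_x$ for $x\in\mathsf C$. They are injective, and their product is an injective cogenerator. For a dense subset $X\subseteq\mathsf C$, put
$$\Lambda=A[\varepsilon]/(\varepsilon^2),\qquad M=\bigoplus_{x\in X}k_x,\qquad R_X=\begin{pmatrix}k&M\\0&\Lambda\end{pmatrix},$$
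where $M\varepsilon=0$.

\begin{theorem}\label{counter}
Let $R=R_X$.
\begin{enumerate}
\item[(1)] $\GI=\mathcal I_0$ in $\lmod R$.
\item[(2)] $\GI\ne\mathcal I_0$ in $\rmod R$.
\item[(3)] If $X=\mathsf C$, then $\GP=\mathcal P_0$ in both $\lmod R$ and $\rmod R$.
\item[(4)] If $X\ne\mathsf C$, then $\GP\ne\mathcal P_0$ in $\lmod R$.
\end{enumerate}
Consequently, $R_{\mathsf C}$ is left but not right virtually Gorenstein, and in $\rmod{R_{\mathsf C}}$ the class $\GP$ has a right partner while $\GI$ has no left partner. For $X\ne\mathsf C$, in $\lmod{R_X}$ the class $\GI$ has a left partner while $\GP$ has no right partner.
\end{theorem}

\begin{proof}
Let $e$ and $f$ be the diagonal idempotents belonging to $k$ and $\Lambda$. The ideal $M\oplus A\varepsilon$ has square zero, with quotient ring $k\times A$. We view vector spaces and $A$-modules as $R$-modules through this quotient. Since $k=Re$ as a left module, vector spaces are projective as left $R$-modules and injective as right $R$-modules. Every $R$-module is an extension of two $(k\times A)$-modules, and $A$ is hereditary. Hence, on either side:
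\begin{enumerate}
\item[(a)] a thick class containing $\mathcal P_0\cup\mathcal I_0$ and all injective $A$-modules contains every $R$-module.
\end{enumerate}
The exact sequence $0\to M\to eR\to k\to0$ and its dual $0\to k\to(eR)^+\to M^+\to0$ show that:
\begin{enumerate}
\item[(b)] a thick class of right (left) modules containing $\mathcal P_0\cup\mathcal I_0$ contains $M$ (respectively, $M^+\cong\prod_{x\in X}k_x$).
\end{enumerate}

(1) Let $N$ be an injective $A$-module. As $N$ is flat over $A$, the module $M^+\otimes_AN$ is a direct limit of finite direct sums of copies of $M^+$. So it lies in $\V_{R^\op}$ by (b). Since $X$ is dense, $A$ embeds in $M^+$. Thus $N$ embeds in $M^+\otimes_AN$, necessarily as a summand. By (a), $\V_{R^\op}=\lmod R$.

(2) Let $Q$ be the injective envelope of $A$ over itself. It has zero socle, so $\Hom_A(M,Q)=0$. View $H=\Hom_A(\Lambda,Q)$ as a right $R$-module through $R\to\Lambda$. For each right $R$-module $N$,
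$$\Hom_R(N,H)\cong\Hom_A(Nf/NeM,Q)=\Hom_A(Nf,Q).$$
This is exact in $N$, so $H$ is injective over $R$. The complex $Y=(\cdots\xrightarrow{\varepsilon}H\xrightarrow{\varepsilon}H\xrightarrow{\varepsilon}\cdots)$ is acyclic, with cycles $Q$.

Write $(Nf,\varepsilon)$ for the complex with $Nf$ in each degree and differential $\varepsilon$. It is obtained by applying $\Hom_R(-,N)$ to the acyclic complex with terms $fR=\Lambda$ and differential $\varepsilon$. So it is acyclic whenever $N$ is injective, and then so is $\Hom_R(N,Y)\cong\Hom_A((Nf,\varepsilon),Q)$. Thus $Q\in\GI$. But $Q$ is not injective over $R$, because $(Qf,\varepsilon)$ is nonzero with zero differential.

(3) By (b), on either side the class $\GP^\perp$ contains $k_x$ for all $x\in\mathsf C$. It is closed under products and summands, so it contains all injective $A$-modules. Now apply (a).

(4) Choose $y\in\mathsf C\setminus X$. The left $R$-module $Rf\otimes_Ak_y$ is flat, and it equals $\Lambda\otimes_Ak_y$ because $M\otimes_Ak_y=0$. The complex $F$ with this module in each degree and differential $\varepsilon$ is acyclic. For a right module $N$ we have $N\otimes_RF\cong(Nf,\varepsilon)\otimes_Ak_y$. This complex is acyclic if $N$ is injective, but not if $N=A$. So a projective replacement of $F$ is a PGF-complex that is not contractible. Its cycles are Gorenstein projective and not all projective.

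The final assertions follow from Corollary~\ref{anyring}(3), since $\mathcal P_0\times\mathcal I_0$ is balanced.
\end{proof}

\begin{remark}
The rings $R_X$ are not noetherian. We do not know whether conditions (1)--(7) of Theorem~\ref{main} are equivalent for all two-sided noetherian rings. By Proposition~\ref{switch}, it would suffice to prove for such rings that $\GP=\PGF$ and that $\U_R=\W_R$ implies $\V_R=\W_R$.
\end{remark}

\end{document}
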